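# Knowing where to look: How stretching frees us from the noise scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak noise of amplitude σ suggests a state space partition with cells of size σ, and a Fokker–Planck matrix whose size is a power of 1/σ. We show that for a large class of interval maps a power of ln(1/σ) is enough. The class includes almost every logistic map and both maps on which the optimal partition hypothesis was tested. The partition is built from the forward orbits of the critical points and the absorbing end points, and periodic orbits play no role. We bound the error in operator norm. From this we deduce that there are only O(ln³(1/σ)) eigenvalues outside any fixed disc, and that the escape rate can be computed to accuracy δ in a number of operations polynomial in ln(1/σδ). At a marginal cycle no such logarithmic eigenvalue count is possible.

## 1. Introduction

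How large must a matrix be if its eigenvalues are to describe the long-time behavior of a weakly noisy chaotic map? Cvitanović and Lippolis [1, 2] answer with their *optimal partition hypothesis*. Each periodic point receives a neighborhood whose width is set by the adjoint Fokker–Planck operator. The partition is refined until neighborhoods overlap, and the operator is replaced by a matrix on the resulting cells.

They tested this on a cubic repeller and on the skew Ulam map. The escape rates agreed with a fine discretization to within 2% and 5% respectively, and the question of error bounds was left open. For noise amplitude σ, the size of their matrix is a power of 1/σ. The rigorous methods developed since for maps with critical points also resolve the noise scale throughout the interval (Remark 1).

We have two aims: to supply error bounds, and to replace the power of 1/σ by a power of its logarithm. Write ℓ = ln(1/σ). For both test maps of [1], for almost every logistic map, and for every polynomial that is hyperbolic or has exponentially shrinking laps, we prove the following.

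- An explicit partition with **O(ℓ²) cells** resolves every density that has evolved for K = O(ℓ) steps. Error ε in operator norm requires only O(ln(1/σε)) modes per cell.
- The Fokker–Planck operator has **O(ℓ³) eigenvalues** outside any fixed disc about the origin.
- A matrix of size O(ℓ⁵ ln(1/σδ)) gives the Kth powers of all these eigenvalues, and the escape rate, **to any accuracy δ**. No spectral gap is assumed.
- This matrix can be computed in a number of operations **polynomial in ln(1/σδ)**.

The mechanism is simple. One noise kick makes a density analytic on the scale σ. The dynamics then stretches this smoothness to larger scales, except where a fold or an absorbing wall intervenes. Folds and walls leave their marks only along their own forward orbits, and these need to be followed for only O(ℓ) steps.

Section 2 fixes the notation. In sect. 3 we estimate how analyticity is passed along inverse branches, and in sect. 4 we turn this estimate into a partition and a stopping rule. Section 5 treats the finite matrix, its spectrum and its computation. Section 6 describes two situations in which a power of 1/σ is unavoidable, and sect. 7 lists what remains open. The appendices contain two technical proofs and an extension from polynomials to real-analytic maps.

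## 2. Kicks, walls and densities

Let I = [0,1] and 0 < σ ≤ 1/4. Let f be a real polynomial of degree d ≥ 2, which need not map I into itself. A trajectory $x_{n+1}=f(x_n)+\sigma\xi_n$, with independent standard normal $\xi_n$, is discarded when it leaves I. Densities evolve under

$$
(\mathcal L\varphi)(y)=\int_I G(y-f(x))\,\varphi(x)\,dx,\qquad G(t)=\frac{e^{-t^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}. \tag{1}
$$

This is the operator whose discretization is the benchmark in [1], where the noise variance is called Δ.

We write ‖·‖ for the norm of L¹(I) and for the corresponding operator norm. Eigenvalues are counted with algebraic multiplicity. The operator $\mathcal L$ is compact, has a positive kernel, and satisfies $\|\mathcal L\|\le1$. Its spectral radius $z_0=e^{-\gamma}$ is a simple eigenvalue, with a positive normalized eigenfunction ρ. The number γ is the escape rate.

One step is transport followed by convolution:

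$$
\mathcal L\varphi=G*\Psi,\qquad \Psi(t)=\sum_{x\in I,\ f(x)=t}\frac{\varphi(x)}{|f'(x)|},\qquad \int_{\mathbb R}|\Psi|\le\|\varphi\|.
$$

Formula (1) defines an entire function of y, and

$$
|\mathcal L\varphi(z)|\le\|\varphi\|/\sigma\qquad\text{for }|\operatorname{Im}z|\le\sigma. \tag{2}
$$

Given a partition of I into intervals, or *cells*, let Π be the L²-orthogonal projection onto functions that are polynomials of degree less than p on each cell. Expansion in Legendre polynomials gives $\|\Pi\|\le\sum_{k<p}(2k+1)=p^2$.

Suppose that ψ is holomorphic and bounded by M on the disc of radius |J| about the midpoint of a cell J. Then

$$
\int_J|\psi-\Pi\psi|\le 2^{1-p}\,|J|\,M. \tag{3}
$$

Indeed, the Taylor polynomial has error at most $2^{1-p}M$ on J. The projection does at least as well in L²(J), and Cauchy–Schwarz gives (3).

## 3. Smoothness is inherited

### 3.1 A kick does little harm

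Convolution with G is bounded along gently sloping contours, however far they are from the real axis compared with σ.

**Lemma 1.** *Let Γ₀ be the graph over [a,b] of a piecewise smooth function that vanishes at a and b and has slope at most 1/2 in absolute value. Suppose that Ψ ∈ L¹(ℝ) agrees on [a,b] with a function holomorphic in a simply connected domain containing [a,b] and Γ₀. Then*

$$
\int_{\Gamma_0}|G*\Psi|\,|dz|\le\frac43\left(\int_{\mathbb R}|\Psi|+\int_{\Gamma_0}|\Psi|\,|dz|\right).
$$

*Proof.* Let Γ be the real axis with [a,b] replaced by Γ₀. By Cauchy's theorem, $(G*\Psi)(z)=\int_\Gamma G(z-\zeta)\Psi(\zeta)\,d\zeta$. For z, ζ ∈ Γ the slope condition gives

$$
\operatorname{Re}\,(z-\zeta)^2\ge\tfrac34\big(\operatorname{Re}(z-\zeta)\big)^2 .
$$

Therefore $\int_\Gamma|G(z-\zeta)|\,|dz|\le\sqrt{5/4}\,\sqrt{4/3}<4/3$. Fubini's theorem completes the proof. ∎

### 3.2 The tree of preimages

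Let S consist of 0, 1 and the complex zeros of f′. Put

$$
Z_K=f(S)\cup f^2(S)\cup\dots\cup f^K(S),\qquad |Z_K|\le(d+1)K. \tag{4}
$$

Fix y ∈ I and a disc $D=\{|z-y|<R\}$ that misses $Z_K$.

A *backward orbit* is a sequence $x_0,x_1,\dots,x_j$ in I with $f(x_i)=x_{i-1}$. For j ≤ K, the disc D contains no critical value of $f^j$. Each backward orbit with $x_0=y$ therefore determines a univalent map g on D with $f^j\circ g=\mathrm{id}$ and $g(y)=x_j$. We call g a *branch of depth j*. It is real on D ∩ ℝ. If j ≥ 1, then g(D ∩ ℝ) lies in I, since it cannot contain 0 or 1.

The *children* of a branch g of depth j < K are the branches h of depth j+1 with f∘h = g. There are at most d of them. For real s ∈ D, the points h(s) are exactly the preimages of g(s) in I. This is because a holomorphic solution of f∘h = g that is real at one real point is real at all of them, and its values cannot cross 0 or 1.

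Let $r_g=R|g'(y)|$. Koebe's quarter theorem [18] gives

$$
g(D\cap\mathbb R)\supset\big(g(y)-r_g/4,\ g(y)+r_g/4\big). \tag{5}
$$

Here we used that $f^j$ maps real points to real points.

Let Θ be the upper or lower half of the boundary of the rhombus with vertices y ± R/40 and y ± iR/160. Koebe's distortion estimate states that $|g''/g'|\le(4+2s)/\big((1-s^2)R\big)$ at distance sR from y. It gives $|\log(g'(z)/g'(y))|<1/9$ on the rhombus. Since arctan(1/4) + 1/9 < arctan(1/2), the arc g(Θ) is a graph of the kind required by Lemma 1. Moreover,

$$
g(\Theta)\text{ has length at most }r_g/16\text{ and lies within }r_g/16\text{ of }g(y). \tag{6}
$$

Now let ‖φ‖ = 1, let 1 ≤ n ≤ K, and write $\psi_k=\mathcal L^k\varphi$. Grow a tree from the identity: each branch is either declared *terminal* or receives all of its children. Branches of depth n are always terminal. For a branch of depth j, set

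$$
m(g)=\int_{g(\Theta)}|\psi_{n-j}|\,|dz|.
$$

For j < n the integrand is the modulus of an entire function. For j = n we assume that φ continues holomorphically from g(D ∩ ℝ) to g(D), and we use that continuation.

**Lemma 2.** *Suppose that m(g) ≤ b for every terminal branch and both choices of Θ, where b ≥ 1. If J is a cell with midpoint y and |J| ≤ R/400, then*

$$
\int_J|\psi_n-\Pi\psi_n|\le2^{1-p}(2d)^n\,b.
$$

*Proof.* Let g be a nonterminal branch of depth j. Write $\psi_{n-j}=G*\Psi$, where Ψ is the transport of $\psi_{n-j-1}$. For real s ∈ D,

$$
\Psi(g(s))\,g'(s)=\sum_h\pm\,\psi_{n-j-1}(h(s))\,h'(s).
$$

The sum runs over the children of g, and the signs do not depend on s. This formula continues Ψ holomorphically to g(D), and it shows that $\int_{g(\Theta)}|\Psi|\,|dz|\le\sum_hm(h)$. Lemma 1 then gives

$$
m(g)\le\frac43\Big(1+\sum_hm(h)\Big). \tag{7}
$$

Since (4/3)(1+d) ≤ 2d, induction from the terminal branches yields $m(\mathrm{id})\le(2d)^nb$.

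The boundary of the rhombus is at distance more than R/200 from y. On the disc of radius R/400 about y, Cauchy's formula therefore bounds $|\psi_n|$ by $400(2d)^nb/(\pi R)$. Now apply (3). ∎

The tree can have exponentially many branches, but it is never computed. Its size enters only through the factor $(2d)^n$, which O(n) extra modes per cell absorb.

## 4. Follow the folds

By (2), a branch can be abandoned once it has shrunk the disc to the size of the noise. This is our stopping rule.

**Definition.** An integer K ≥ 1 is a *stopping depth* for f and σ if every backward orbit $x_0,\dots,x_{K-1}$ has an index j with

$$
\operatorname{dist}(x_0,Z_K)\le\sigma\,|(f^j)'(x_j)|.
$$

For a finite set Z ⊂ ℂ, define a partition $\mathcal P(Z)$ by the following algorithm.

> Start with I. Bisect an interval J whenever |J| > σ and the midpoint of J is at distance less than 400|J| from Z.

At most 800|Z| intervals are bisected at each level, and every cell is longer than σ/2. Hence

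$$
\#\mathcal P(Z)\le\min\big\{\,2/\sigma,\ \ 1+800|Z|\,(1+\log_2(1/\sigma))\,\big\}. \tag{8}
$$

**Theorem 1.** *Let f be any real polynomial of degree d ≥ 2, and let K be a stopping depth. Let Π be the projection associated with $\mathcal P(Z_K)$, with p modes per cell. The partition has O(dKℓ) cells, with an absolute constant, and for every n ≥ K,*

$$
\|\mathcal L^n-\Pi\mathcal L^n\|\le\frac4\sigma\,(2d)^K\,2^{-p}. \tag{9}
$$

*Proof.* The number of cells follows from (4) and (8). Since $\|\mathcal L\|\le1$, it suffices to treat n = K. Let ‖φ‖ = 1. On a cell with |J| ≤ σ, equations (2) and (3) bound the error by $2^{1-p}$.

Any other cell has $R=\operatorname{dist}(y,Z_K)\ge400|J|$, where y is its midpoint. Grow the tree, declaring a branch terminal as soon as $r_g\le\sigma$. By the definition of K, no branch of depth K−1 remains nonterminal. At each terminal branch, $\psi_{K-j}$ is thus the image under $\mathcal L$ of a function of norm at most 1. By (2) and (6), m(g) ≤ 1.

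Lemma 2 bounds the error on J by $2^{1-p}(2d)^K$. There are at most 2/σ cells, and summing gives (9). ∎

### 4.1 The stopping depth is logarithmic

A *lap of order n* is an interval W such that $W,f(W),\dots,f^{n-1}(W)$ lie in I and $f^n$ is strictly monotone on W. For a branch g of depth n ≥ 1, the interval g(D ∩ ℝ) is such a lap. By (5), its length is at least $r_g/2$. Taking $R=\operatorname{dist}(x_0,Z_K)$, we obtain for K ≥ 2:

$$
\text{if all laps of order }K-1\text{ have length}\le\sigma/2,\text{ then }K\text{ is a stopping depth.} \tag{10}
$$

Call f *hyperbolic on I* if, for some m, we have $|(f^m)'|>2$ at every point whose orbit stays in I forever without converging to an attracting cycle.

**Theorem 2.** *There is a stopping depth $K\le C_f\,\ell$ in each of the following cases:*

*(a) the laps of order n have length at most $C\lambda^{-n}$, for some λ > 1;*

*(b) f is hyperbolic on I.*

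*In either case the partition has O(ℓ²) cells. For 0 < ε < 1, the error in (9) is at most ε with a total number of modes*

$$
N=O\big(\ell^2\ln(1/\sigma\varepsilon)\big). \tag{11}
$$

*Proof.* Case (a) follows from (10). Case (b) is proved in Appendix A. For (11), take $p=\lceil\log_2(4(2d)^K/\sigma\varepsilon)\rceil$. ∎

### 4.2 Which maps qualify?

We use two published results.

- Let f: I → I be unimodal, with f(0) = f(1) = 0, negative Schwarzian derivative and a quadratic maximum c. If f is Collet–Eckmann, meaning that $|(f^n)'(f(c))|$ grows exponentially, then its laps shrink exponentially [13, 14].
- For almost every a ∈ [1,4], the map ax(1−x) either has an attracting cycle or is Collet–Eckmann [15]. In the first case it is hyperbolic on I [16].

Theorem 2 therefore covers **almost every logistic map**.

The test maps of [1] are $f(x)=\Lambda_0x(1-x)(1-0.6x)$. For the repeller, Λ₀ = 8. Then f > 1 on [0.2, 0.6] and |f′| > 2 on the rest of I, so (a) holds.

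For the skew Ulam map, Λ₀ is chosen so that the maximum value is 1. The Schwarzian derivative is negative, because f′ has simple real zeros. The critical orbit c → 1 → 0 lands on a repelling fixed point, so (a) holds again. The flat top needs no separate treatment.

For comparison, on this repeller the adjoint variances of [1] are at most σ²/3. The overlap rule then refines down to the scale σ along the whole Cantor set. It produces at least of order $\sigma^{-D_H}$ cells, where $D_H>0$ is the Hausdorff dimension of the repeller.

**Remark 1. Earlier finite approximations.** Limits to resolution under noise go back to Crutchfield and Packard [4]. The local, periodic-orbit version was introduced in [2] and carried to two dimensions in [3].

On the rigorous side, Braverman, Grigo and Rojas [5] showed that at *fixed* Gaussian noise the invariant measure can be computed in time polynomial in ln(1/δ). Certified computations for maps with critical points use Ulam's method [6] or Fourier truncation [7]. These methods rest on the smoothing produced by a single kick, which takes effect only below the scale σ. We know of no earlier bound for maps with critical points that is polynomial in ln(1/σ).

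Several ingredients of our argument are old. For uniformly expanding analytic maps, the gain of analyticity under the transfer operator is Ruelle's idea [9], and it underlies exponentially convergent Galerkin methods [10]. The smoothness of noisy eigenfunctions near a repeller was used numerically in [8]. Ruelle [11] described the deterministic density of a Misiurewicz map as a background plus spikes along the critical orbit. Geometric meshes with high polynomial degree come from hp finite elements [12]. Related nonuniform hyperbolicity has been used for the fast computation of Julia sets [21]. The step added here is to carry Gaussian convolution along the pulled-back contours, and to stop each branch at the noise scale.

## 5. A finite Fokker–Planck matrix, with error bars

Let V be the range of Π. Our matrix is

$$
\mathbf B=\Pi\mathcal L^K|_V,
$$

written in the Legendre basis of each cell. It has the same nonzero eigenvalues, with the same multiplicities, as $\Pi\mathcal L^K$.

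### 5.1 Eigenvalues and escape rate

The operator is not normal, so a small error in norm does not by itself give a small error in the spectrum. Lemma 3 in Appendix B supplies the missing estimate.

**Theorem 3.** *Let f and K be as in Theorem 2, and fix 0 < r ≤ 1/16. The constants below depend only on f and r.*

*(a) $\mathcal L$ has O(ℓ³) eigenvalues with |z| ≥ r.*

*(b) For 0 < δ ≤ 1/4, one can choose p so that $\mathbf B$ has size $O(\ell^5\ln(1/\sigma\delta))$ and the following holds. Eigenvalues of $\mathbf B$ can be paired with eigenvalues of $\mathcal L^K$ so that partners differ by at most $\delta r^K$, and every eigenvalue of modulus at least $r^K$, on either side, has a partner.*

*(c) Suppose that f has a fixed point in I, and that r is small enough, depending only on f. Then the spectral radius $w_0$ of $\mathbf B$ satisfies*

$$
\big|\gamma+K^{-1}\ln w_0\big|\le2\delta .
$$

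*If, in addition, all other eigenvalues of $\mathcal L$ satisfy $|z|\le(1-2\delta)z_0$, then the leading eigenvector of $\mathbf B$, suitably scaled, is within δ of ρ.*

*Proof.* Apply Lemma 3 with $A=\mathcal L^K$ and $t=r^K$. Since ln(1/t) = O(ℓ), equation (11) provides an operator of rank M = O(ℓ³) within t²/4 of A. This proves (a).

For (b), use the lemma with tolerance δt. It requires an approximation error ε with

$$
\ln(1/\varepsilon)=100M\ln(12M/\delta t)=O\big(\ell^3\ln(1/\sigma\delta)\big).
$$

Insert this ε into (11), and pair the eigenvalues within each component described in the lemma.

For (c), let U consist of the points of I within σ of the fixed point. For x, y ∈ U we have $|y-f(x)|\le(1+\max_I|f'|)\sigma$. Hence $\mathcal L\mathbf 1_U\ge c\,\mathbf 1_U$, with c > 0 independent of σ, and so $z_0\ge c$. Take r ≤ c/2. Part (b) gives $|w_0-z_0^K|\le\delta z_0^K$, which implies the bound on γ.

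Under the additional assumption, the component containing $z_0^K$ contains no other eigenvalue of A. It therefore contains exactly one eigenvalue of $\mathbf B$, the leading one. The two rank-one spectral projections differ by at most δ. Applying both to ρ proves the last claim. ∎

By (2), one further application of $\mathcal L/z_0$ turns an L¹ error δ in ρ into a uniform error δ/(σz₀). This also controls the ρ-average of any integrable observable, such as ln|f′|.

### 5.2 Building the matrix

A small matrix would be of little use if its entries required a grid of spacing σ. They do not. We count arithmetic operations, comparisons, and solutions of polynomial equations of degree at most d as single operations.

**Theorem 4.** *In the setting of Theorem 1, suppose that the right side ε of (9) is less than 1. Given f, σ, K and p, one can compute a matrix $\mathbf B'$ on V with $\|\mathbf B'-\mathbf B\|\le\varepsilon/p^2$ in a number of operations polynomial in d and p.*

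The operator $\Pi\mathcal L^K+(\mathbf B'-\mathbf B)\Pi$ has range in V, restricts to $\mathbf B'$, and lies within 2ε of $\mathcal L^K$. After increasing p by one, Theorem 3 therefore holds for $\mathbf B'$ as well. For the maps of Theorem 2, the total cost is polynomial in ln(1/σδ).

*Proof.* The assumption gives K ≤ p, ℓ ≤ p and $4\sigma^{-1}(2d)^K\le2^p$. Also $\varepsilon\ge2^{-p}$.

Let E be the set of end points of the cells of $\mathcal P(Z_K)$, and put

$$
Z'=Z_K\cup f(E)\cup\dots\cup f^K(E).
$$

Let Π′ be the projection for $\mathcal P(Z')$ with q ≥ p modes per cell. This partition refines $\mathcal P(Z_K)$. By (8), its number of cells is polynomial in d and p.

We claim that for φ ∈ V with ‖φ‖ = 1, and for 1 ≤ n ≤ K,

$$
\|(1-\Pi')\mathcal L^n\varphi\|\le e:=\frac4\sigma(2d)^K\,6^p\,2^{-q}. \tag{12}
$$

Cells of length at most σ are handled by (2) and (3), as before. For the other cells take R = dist(y, Z′), and grow the tree to its full depth n. At a terminal branch the interval g(D ∩ ℝ) misses E, so φ is a single polynomial there.

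A polynomial of degree less than p is bounded on the unit disc by $6^p$ times its L¹ norm on [−1,1]. To see this, note that its kth Legendre coefficient is at most k + 1/2 times that norm. Laplace's integral bounds the kth Legendre polynomial by $3^k$ on the disc, and $\sum_{k<p}(k+1/2)\le2^p$. Rescaling to the interval in (5), and using (6), gives $m(g)\le6^p$. Lemma 2 now yields (12).

Let $e_n=\|\mathcal L^n\varphi-(\Pi'\mathcal L)^n\varphi\|$. Then $e_0=0$ and $e_n\le e+q^2e_{n-1}$. Consequently

$$
\big\|\mathbf B-\Pi(\Pi'\mathcal L)^K|_V\big\|\le p^2Kq^{2K}e\le p^3q^{2p}\,12^p\,2^{-q}.
$$

For $q=\lceil Cp\ln p\rceil$, with a large absolute constant C, this is at most $\varepsilon/(2p^2)$. Thus $\mathbf B'$ is obtained by raising a one-step Galerkin matrix of polynomial size to the power K and compressing the result to V.

It remains to evaluate the one-step entries. Each is the integral of G(y − f(x)) over a product of two cells, against a polynomial in x and a polynomial in y. Replace G(t) by zero for |t| > Tσ, and by its Taylor polynomial of degree O(T²) for |t| ≤ Tσ. The uniform error is at most $\sigma^{-1}e^{-T^2/2}$.

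The y-integral is now a piecewise polynomial in x. Its break points solve f(x) = (end point of the y-cell) ± Tσ. Both integrations can therefore be done exactly. Forming the matrix product amplifies entry errors by at most the exponential of a polynomial in d and p. A value of T² polynomial in d and p thus meets the remaining tolerance. ∎

## 6. When the logarithms fail

Two features of these results cannot be removed. The first is the waiting time: for a single step, cells of the size of the noise really are needed.

**Proposition 1.** *Suppose that f(I) ∩ I contains an interval of length a. Every operator of rank less than ⌊a/6σ⌋ is at distance at least 0.9 from $\mathcal L$.*

*Proof.* Choose ⌊a/6σ⌋ nonoverlapping intervals $J_i$ of length 6σ in that interval. Let $\varphi_i$ be a probability density supported on the preimage of the middle third of $J_i$. Then $\mathcal L\varphi_i$ has mass at least 0.95 in $J_i$, and at most 0.05 elsewhere. Hence $\|\mathcal L\varphi\|\ge0.9\|\varphi\|$ on the span of the $\varphi_i$. An operator of smaller rank annihilates a nonzero vector in this span. ∎

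The second is the need for some hypothesis on the dynamics.

**Proposition 2.** *Suppose that f has a cycle with multiplier ±1 in the interior of I. Then there is an r > 0 such that, for all small σ, the operator $\mathcal L$ has at least $\sigma^{-1/3}$ eigenvalues with |z| ≥ r.*

*Proof.* Choose a cycle point $x_*$ and an integer k with $f^k(x_*)=x_*$ and $(f^k)'(x_*)=1$. For $|x-x_*|\le2\sqrt\sigma$ we have $|f^k(x)-x|\le C\sigma$.

Restrict the intermediate points in the kernel of $\mathcal L^k$ to lie within σ of the deterministic orbit of x. This shows that the kernel is at least c/σ for such x and for |y − x| ≤ σ, with a constant 0 < c < 1.

In the cyclic integral for $\operatorname{tr}\mathcal L^{km}$, keep only the region where the first point is within √σ of $x_*$ and the other m−1 points are within σ/2 of the first. This gives

$$
\operatorname{tr}\mathcal L^{km}\ge2c^m\sigma^{-1/2}\ge2\sigma^{-1/3},\qquad m=\Big\lfloor\frac{\ell}{6\ln(1/c)}\Big\rfloor.
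$$

On L²(I), the operator $\mathcal L$ has the same nonzero eigenvalues, and its squared Hilbert–Schmidt norm is at most 1/σ. Let n(r) count the eigenvalues with |z| ≥ r. The theorems of Lidskii and Weyl give

$$
\operatorname{tr}\mathcal L^{km}\le n(r)+r^{km-2}/\sigma.
$$

For $r=c^{12}$, the last term is O(σ). ∎

The exceptional set of logistic parameters is therefore not empty. It contains, for example, the period-doubling point a = 3.

## 7. Summary and conclusions

The overlap rule of [1] asks which nearby states the noise allows us to tell apart. Computing a spectrum is a different task, and it needs far fewer degrees of freedom. After O(ℓ) steps, any density is resolved by a partition that is fine only near the forward orbits of the folds and walls.

For almost every logistic map, and for both test maps of [1], this replaces a power of 1/σ by a power of ln(1/σ). It also replaces numerical agreement of a few percent by a proved error bound that can be made as small as desired. Appendix C extends the conclusions, with larger powers of the logarithm, to topologically exact real-analytic Collet–Eckmann maps.

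The gain is asymptotic. We have made no numerical tests and have not optimized the constants. At the moderate noise levels used in [1], the construction as written saves nothing. The operation count does not include an analysis of rounding errors, and we do not claim that the powers of ℓ are sharp.

The argument is also one-dimensional. In higher dimensions, folds form extended sets and stable directions create fine structure in the density. Whether a comparable reduction holds for Hénon attractors remains open.

## Appendix A. Stopping depth of a hyperbolic map

Let $\mathcal A$ be the union of the attracting cycles in I. It is finite, and possibly empty. Choose an open neighborhood U of $\mathcal A$, with f(U) ⊂ U, and constants C and θ < 1, such that

$$
\operatorname{dist}(f^j(x),\mathcal A)\le C\theta^j\qquad(x\in U).
$$

By Fatou's theorem, every attracting cycle attracts a complex critical point. After enlarging C and θ < 1, every point of $\mathcal A$ is therefore within $C\theta^K$ of $Z_K$, for every K.

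Take a backward orbit $x_0,\dots,x_{K-1}$, and let $R=\operatorname{dist}(x_0,Z_K)$. If R ≤ σ, the stopping rule holds with j = 0. Assume that R > σ. If $x_j\in U$, then $R\le2C\theta^j$, and so $j\le C_1\ell$.

The sets of points whose first n iterates stay in I∖U are compact. They decrease to a set on which $|(f^m)'|>2$. Hence there is an $n_0\ge m$ such that this inequality holds at every point that stays in I∖U for $n_0$ steps.

Put $j_0=\lceil C_1\ell\rceil+n_0$ and $r_j=R/|(f^j)'(x_j)|$. For $j>j_0$ we have $r_j\le r_{j-m}/2$. By (5), $r_j\le2$ for all j ≥ 1, because the corresponding intervals lie in I. Thus $r_{j_0+km}\le2^{1-k}$, and

$$
K=j_0+m\lceil\log_2(2/\sigma)\rceil+1
$$

is a stopping depth. ∎

## Appendix B. From norm errors to eigenvalue errors

Counting eigenvalues by a finite-rank determinant and Jensen's formula is a standard device; see [20]. We need a version that also controls perturbations.

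**Lemma 3.** *Let A be a compact operator on a complex Banach space, with ‖A‖ ≤ 1, and let 0 < t ≤ 1/16. Suppose that $\|A-A_0\|\le t^2/4$, where $A_0$ has rank at most M ≥ 1. Then A has at most 6M eigenvalues with |w| ≥ t/4.*

*Let 0 < η ≤ t/4 and τ = η/(12M). Let $\mathcal U$ be the union of the open discs of radius τ about the eigenvalues of A. If B is compact and $\|B-A\|\le\tau^{100M}$, then:*

- *every eigenvalue of B with |w| ≥ t lies in $\mathcal U$;*
- *each component of $\mathcal U$ that meets {|w| ≥ t} has diameter at most η, and contains equally many eigenvalues of A and B;*
- *the spectral projections of A and B for such a component differ by at most η in norm.*

*Proof.* Put $\varepsilon_0=\tau^{33M}$, and take any operator X with $\|X\|\le\varepsilon_0$. For $|s|\le t^2/(4\varepsilon_0)$ and $|u|\le t^{-2}$, define

$$
E_s=A-A_0+sX,\qquad F(u,s)=\det\big(1-u(1-uE_s)^{-1}A_0\big).
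$$

Here $\|uE_s\|\le1/2$, and F is a holomorphic determinant of size at most M. It satisfies F(0,s) = 1 and

$$
|F|\le(1+4t^{-2})^M\le H:=t^{-3M}.
$$

Its zeros in u are the reciprocals of the eigenvalues of A + sX, with the same multiplicities. This is the Weinstein–Aronszajn formula [19, Ch. IV, §6].

Jensen's formula bounds the number of zeros of F(·,0) in |u| ≤ 4/t by $\ln H/\ln(1/4t)\le6M$. This proves the first claim.

Now let w = 1/u satisfy t/2 ≤ |w| ≤ 2 and $w\notin\mathcal U$. On the disc |u| < 4/t, factor F(·,0) into a Blaschke product and a zero-free function $F_1$. We have $|F_1|\le H$ and $|F_1(0)|\ge1$. Harnack's inequality, applied to $\ln(H/|F_1|)$, gives $|F_1(u)|\ge H^{-2}$ for |u| ≤ 2/t.

Every zero is at distance at least τ/2 from u. Each Blaschke factor therefore has modulus at least $\tau t/16\ge\tau^3$. It follows that

$$
|F(u,0)|\ge t^{6M}\tau^{18M}\ge\tau^{24M}.
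$$

On the other hand, Schwarz's lemma in the variable s gives

$$
|F(u,1)-F(u,0)|\le8H\varepsilon_0/t^2\le\tau^{27M}.
$$

So w is not an eigenvalue of A + X for any X with $\|X\|\le\varepsilon_0$.

This implies $\|(w-A)^{-1}\|\le1/\varepsilon_0$. Otherwise some unit vector v has $\|(w-A)v\|<\varepsilon_0$, and Hahn–Banach provides a rank-one X of norm less than $\varepsilon_0$ with (A+X)v = wv. Since $\|B-A\|\le\varepsilon_0^3$, the resolvent of B also exists at w, and it differs from that of A by at most $2\varepsilon_0$. As ‖B‖ < 2, this proves the first assertion about B.

Consider a connected union of discs centered at eigenvalues with |w| ≥ t/4. Its diameter is at most 12Mτ = η. If it meets {|w| ≥ t}, it lies in {|w| ≥ 3t/4}, and so it touches none of the other discs. This proves the diameter bound.

The boundary of such a component has length at most πη, and it lies in the region where the resolvents were compared. Integrating around it shows that the spectral projections differ by at most η < 1. In particular, they have equal rank. ∎

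## Appendix C. Beyond polynomials

Let f: I → I be analytic in a neighborhood of I. Assume that f is *topologically exact*, meaning that every nondegenerate interval has an iterate equal to I. Assume also *exponential shrinking of components*: there are $\delta_0>0$ and λ > 1 such that each component of $f^{-n}(J)$ has length at most $\lambda^{-n}$, whenever J is an interval with $|J|\le\delta_0$.

For these topologically exact maps, Rivera-Letelier [17] proved that the shrinking condition is equivalent to uniform hyperbolicity on periodic orbits. He also showed that it follows from the Collet–Eckmann condition, meaning that all cycles are hyperbolic repelling and derivatives grow exponentially along the orbit of every critical value.

**Theorem 5.** *For such f, the conclusions of Theorem 3 hold for some K = O(ℓ), with the eigenvalue count bounded by a polynomial in ℓ. The size of the matrix, and the cost of computing it from values of f, are bounded by a polynomial in ln(1/σδ).*

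*Proof.* We find a stopping depth that works for all good polynomial approximations of f.

Let W ⊂ I be an interval of length σ/2. If $\lambda^{-n}<\sigma/2$, then $|f^n(W)|>\delta_0$. By exactness and compactness, there is therefore an m = O(ℓ), independent of W, with $f^{m-1}(W)=I$.

Since f is not monotone, there are points a < b < c in I such that f(b) − f(a) and f(b) − f(c) have the same sign and modulus at least some κ > 0. By the intermediate value theorem, W contains preimages of a, b, c under $f^{m-1}$ in monotone order.

Let P be a real polynomial with $\max_I|P-f|\le\sigma^\beta$. If W were contained in a lap of P of order m, then on W

$$
|P^m-f^m|\le m\,\big(1+\max_I|f'|\big)^m\sigma^\beta<\kappa/2,
$$

provided that the constant β is large enough. The three chosen points would then contradict the monotonicity of $P^m$. By (10), K = m+1 is a stopping depth for every such P.

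Since $\int|G'|\le1/\sigma$, we have

$$
\|\mathcal L_f^K-\mathcal L_P^K\|\le K\sigma^{-1}\max_I|f-P|.
$$

Chebyshev interpolation gives a polynomial P of degree $d=O(\ln(1/\sigma\varepsilon))$ with $\max_I|P-f|\le\sigma^\beta$ for which the right side is at most ε. Apply Theorems 1 and 4 to P. This approximates $\mathcal L_f^K$ within 3ε, with rank and cost polynomial in ln(1/σε), and with K independent of ε. The proof of Theorem 3 then applies, with this rank bound in place of (11). ∎
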